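# Rate-optimal affine data augmentation for some non-Gaussian state space models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed of the EM algorithm for a state space model depends on how the latent states are parametrized. Tan (2023) found the best scalar rescaling and recentering of the states in the Gaussian AR(1) plus noise model when only the state variance is unknown. In this article, we propose a tridiagonal augmentation scheme and study it when the mean $\mu$, variance $\sigma^2$ and persistence $\phi$ of the state equation are all unknown and the noise is log-concave. This covers the stochastic volatility and stochastic conditional duration models without any mixture approximation. The large-sample rate of convergence is bounded away from one over the whole parameter space. It is at most of order $\sigma^2/(1-|\phi|+\sigma)$ for $\sigma\le1$ and $\sigma^{-2}$ for $\sigma>1$, and it is zero for Gaussian noise. For the two financial models, we prove that no affine transformation of the states can improve this order at any $\sigma>0$ and $0\le\phi<1$.

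## 1. Introduction

The EM algorithm (Dempster, Laird and Rubin, 1977) converges locally at a rate equal to the fraction of missing information. Meng and van Dyk (1997) reduce this fraction by letting the missing data depend on *working parameters*. The best known choices of missing data are the centered and noncentered parametrizations, which were compared for state space models by Pitt and Shephard (1999). They can be interwoven (Yu and Meng, 2011; Kastner and Frühwirth-Schnatter, 2014) or interpolated by partial noncentering (Papaspiliopoulos, Roberts and Sköld, 2007).

For the Gaussian AR(1) plus noise model, Tan (2023) transforms the states $x_t$ to
$$\alpha_t=(x_t-w_t\mu)/\sigma^a.\tag{1}$$
If only $\mu$ is unknown, the best $w$ gives rate zero. If only $\sigma^2$ is unknown, Theorem 3 of that article gives the best $(a,w)$. Its Theorem 5 finds the large-sample rate, after replacing a data-dependent term by its mean, as
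$$\frac{c-\sqrt{c^2-4}}{2c-\sqrt{c^2-4}},\qquad c=\frac{1+\gamma+\phi^2}{|\phi|},\tag{2}$$
where $\gamma$ is the signal-to-noise ratio. This rate approaches $1/2$ for weak and persistent signals. For non-Gaussian models, the evidence given there is experimental. Wang et al. (2026) carry the approach to time-varying parameter models, where rate zero is again attained for location parameters.

A related idea is to standardize the latent variables using a Gaussian approximation of their conditional posterior (Christensen, Roberts and Sköld, 2006; Kleppe, 2019; Osmundsen, Kleppe and Liesenfeld, 2021). This removes all missing information when the posterior is Gaussian. Nonlinear triangular maps can do so in general (Spantini, Bigoni and Marzouk, 2018), but exact versions require the exact smoothing distributions. We are not aware of earlier results that determine how much missing information an affine map can remove in a non-Gaussian state space model.

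### 1.1 Proposed data augmentation scheme

Consider the model
$$y_t=x_t+\epsilon_t,\qquad x_{t+1}=\mu+\phi(x_t-\mu)+\sigma\eta_t,\qquad x_1\sim N\big(\mu,\sigma^2/(1-\phi^2)\big),$$
where $|\phi|<1$, $\sigma>0$ and the $\eta_t$ are independent standard normals. The unknown parameter is $\theta=(\mu,\nu,\phi)$, with $\nu=\log\sigma^2$. The errors $\epsilon_t$ are independent of each other and of the states, with a known density proportional to $e^{-\psi}$. We assume throughout that

**(A)** $\psi\in C^4(\mathbb R)$ is convex, and $|\psi^{(j)}|\le C(1+|\psi'|)$ for $j=2,3,4$.

Gaussian and logistic errors satisfy (A). So do the log-transformed stochastic volatility (SV) model, where $\psi(u)=(e^u-u)/2$, and the stochastic conditional duration model with exponential errors, where $\psi(u)=e^u-u$.

The precision matrix of $x=(x_1,\dots,x_n)^T$ is $P_\theta=\Lambda/\sigma^2$. Here $\Lambda$ is tridiagonal, with diagonal $(1,1+\phi^2,\dots,1+\phi^2,1)$ and off-diagonal elements $-\phi$. We propose the missing data
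$$\alpha=P_\theta(x+m-2\mu\mathbf 1)+Kx,\tag{3}$$
with a working vector $m$ and a tridiagonal working matrix $K$. Given a current estimate $\theta'$, we set
$$m=E(x\mid y,\theta'),\qquad K=P_{\theta'}+2D,\qquad D=\operatorname{diag}\big[E\{\psi''(y_t-x_t)\mid y,\theta'\}\big].\tag{4}$$
Unlike (1), this transformation involves $\phi$. Tan (2023) raises the construction of such a parametrization in her conclusion.

## 2. EM algorithm with affine augmentation

The proposed algorithm is outlined below.

**Algorithm 1.** Given $\theta'$:

1. Compute $m$ and $K$ from (4).
2. With these held fixed, form $Q(\theta|\theta')=E_{\alpha|y,\theta'}\{\log p(y,\alpha|\theta)\}$.
3. Move to the local maximizer of $Q(\cdot|\theta')$ nearest to $\theta'$.

Here $p(y,\alpha|\theta)=p(y,x|\theta)/\det(P_\theta+K)$, where $x$ solves (3), so each evaluation takes $\mathcal O(n)$ operations. As with centering, the expectations must be computed numerically when the noise is not Gaussian. Our results concern the exact algorithm.

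For comparison, we call any transformation $\alpha=B_\theta x-b_\theta$ an *affine scheme* if $B_\theta$ is invertible and $(B_\theta,b_\theta)$ is twice continuously differentiable in $\theta$. The matrix may be dense, and both coefficients may depend in any measurable way on $y$ and $\theta'$. This class includes centering, noncentering, (1), (3) and the Gaussian standardizations cited above.

Let $I_{\rm obs}=-\nabla^2_\theta\log p(y|\theta)$, and let $I_{\rm mis}$ be the covariance matrix of $\nabla_\theta\log p(y,\alpha|\theta)$ given $y$, evaluated at $\theta'=\theta$. The augmented information is $I_{\rm aug}=I_{\rm obs}+I_{\rm mis}$ (Louis, 1982). At a nondegenerate local maximum of the likelihood, the rate of convergence is the largest eigenvalue of $I_{\rm aug}^{-1}I_{\rm mis}$. Updating the working parameters does not alter this formula, because $\nabla_\theta Q(\theta|\theta')$ equals the observed score at $\theta=\theta'$ for every choice of them.

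We first average the information over data generated at $\theta$, and define
$$\rho_n(\theta)=\sup_{e\ne0}\frac{E(e^TI_{\rm mis}e)}{E(e^TI_{\rm obs}e)},\qquad r_n(\theta)=\frac{\rho_n(\theta)}{1+\rho_n(\theta)}.$$
Thus $r_n$ is the rate computed from the expected information. Section 2.4 shows that it is asymptotically the actual rate of Algorithm 1. All proofs are in the Supplement.

### 2.1 Missing information

Let a dot denote the derivative in $\theta$ along $e\in\mathbb R^3$. Write $P=P_\theta$ and $\epsilon=y-x$.

**Theorem 1.** *For the scheme (3)–(4), any $n\ge2$ and any data,*
$$e^TI_{\rm mis}e=\operatorname{var}(v^TR\mid y),$$
*where*
$$v=(P+D)^{-1}\{\dot\mu P\mathbf 1-\tfrac12\dot P(x+m-2\mu\mathbf 1)\},\qquad R_t=E\{\psi'(\epsilon_t)|y\}-\psi'(\epsilon_t)-D_{tt}(x_t-m_t).$$

Only the nonlinear part of $\psi'$ contributes to $R$. For Gaussian noise, $R=0$. The rate (2) is then replaced by zero for all three parameters jointly, as it would be under exact standardization.

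### 2.2 Rate of convergence when all parameters are unknown

Define
$$\Delta(\theta)=\begin{cases}\sigma^2/(1-|\phi|+\sigma)&\text{if }\sigma\le1,\\ \sigma^{-2}&\text{if }\sigma>1.\end{cases}$$

**Theorem 2.** *There is a constant $C_\psi$, depending only on $\psi$, such that Algorithm 1 satisfies*
$$r_n(\theta)\le\frac{C_\psi\Delta(\theta)}{1+C_\psi\Delta(\theta)}$$
*for every $\theta$ and all $n\ge n_0(\theta)$.*

As $\Delta\le\min(\sigma,\sigma^{-2})$, the large-sample rate is bounded away from one over the parameter space. It tends to zero, uniformly in $\mu$ and $\phi$, as $\sigma\to0$ or $\sigma\to\infty$. In particular, it vanishes in the regime where (2) is worst.

No scheme of the form (1) has these properties. Since (1) does not involve $\phi$, its expected augmented information for $\phi$ is at least $(n-1)/(1-\phi^2)$. The expected observed information for $\phi$ is at most that obtained by also observing the standardized innovations. This is $nJ\sigma^2(1+\phi^2)/(1-\phi^2)^3+o(n)$, where $J=E\psi''(\epsilon_t)$. Hence every choice of $(a,w)$ has
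$$\liminf_n r_n\ge1-\frac{J\sigma^2(1+\phi^2)}{(1-\phi^2)^2},$$
which tends to one as $\sigma\to0$.

### 2.3 Optimality among affine schemes

It is natural to ask if a better affine scheme could reach rate zero for non-Gaussian noise. The next result rules this out.

**Theorem 3.** *Suppose the noise is not Gaussian. The following bounds hold for every affine scheme and all $n\ge n_0(\theta)$, even if $\sigma^2$ is the only unknown parameter.*

*(i) For each $\sigma_0>0$, there is $c_{\psi,\sigma_0}>0$ such that $\rho_n(\theta)\ge c_{\psi,\sigma_0}\Delta(\theta)$ whenever $\sigma\ge\sigma_0$.*

*(ii) If $E\psi'''(\epsilon_t)\neq0$, there is $c_\psi>0$ such that $\rho_n(\theta)\ge c_\psi\Delta(\theta)$ for all $\sigma>0$ and $0\le\phi<1$.*

Thus, under (A), an affine scheme can have large-sample rate zero if and only if the noise is Gaussian. The value of $E\psi'''(\epsilon_t)$ is $1/2$ for the SV model and $1$ for the duration model, which gives the following.

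**Corollary 1.** *For the SV and stochastic conditional duration models, the smallest large-sample rate of an affine scheme lies between two absolute positive multiples of $\Delta(\theta)$, for all $\mu$, $\sigma>0$ and $0\le\phi<1$. Algorithm 1 attains this order.*

Tan's optimal rescaling exponent has the limit $\hat a=1-\gamma[\{(1-\phi)^2+\gamma\}\{(1+\phi)^2+\gamma\}]^{-1/2}$. With $\gamma=\sigma^2$, the order $\Delta$ equals $\hat a(1-\hat a)$ up to absolute constants.

### 2.4 Rate observed on a single series

**Theorem 4.** *Let the data be generated at $\theta_0$. With probability tending to one, the likelihood has a local maximizer $\hat\theta_n$, and these can be chosen so that $\hat\theta_n\to\theta_0$ in probability. For any such sequence, the actual rate $\hat r_n$ of Algorithm 1 at $\hat\theta_n$ satisfies $\hat r_n-r_n(\theta_0)\to0$ in probability.*

## 3. Extension to the Gibbs sampler

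Place a proper prior with a positive continuous density on $\theta$, and fix the working parameters at $\theta'=\hat\theta_n$. Consider the sampler that draws exactly from $p(\alpha|\theta,y)$ and then from $p(\theta|\alpha,y)$.

**Corollary 2.** *For almost every $\theta_0$ and each fixed $d$, the following holds. If the starting value satisfies $(\theta-\hat\theta_n)^TI_{\rm obs}(\hat\theta_n)(\theta-\hat\theta_n)\le d^2$, then the total variation distance between the law of the next draw and $p(\theta|y)$ is at most*
$$\tfrac12\{C_\psi\Delta(\theta_0)(3+d^2)\}^{1/2}+o_p(1).$$

Hence successive draws are nearly independent when $\Delta$ is small.

## 4. Conclusion

A tridiagonal transformation of the states gives an EM algorithm whose large-sample rate is uniformly below one. For the SV and duration models with nonnegative persistence, its order is the best possible among affine schemes. The results concern local convergence, and we have not evaluated the constants. We do not claim that Theorem 2 is sharp as $\sigma\to0$ when $\phi<0$ or $E\psi'''(\epsilon_t)=0$. The effect of Monte Carlo error in the E-step also remains to be studied.

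# Supplement

## S1. Notation and missing information

In Sections S1–S5, we fix $\theta$ and translate so that $\mu=0$ there. The symbol $E$ refers to the joint law of $(x,y)$. The symbols $\langle\cdot\rangle$, $\operatorname{var}_y$ and $\operatorname{cov}_y$ refer to the law of $x$ given $y$. This law has density proportional to $e^{-U}$, where $U=x^TPx/2+\sum_t\psi(\epsilon_t)$. Let
$$\xi=x-m,\quad \Sigma=\langle\xi\xi^T\rangle,\quad W=\operatorname{diag}\{\psi''(\epsilon_t)\},\quad \Omega=P^{-1},\quad V=(P+D)^{-1},\quad\Gamma=(P+W)^{-1}.$$

For a vector field $v$ with Jacobian $\nabla v$, let $\mathcal Sv=v^T\nabla U-\operatorname{div}v$. The posterior has Gaussian tails, and the derivatives of $\psi$ grow at most exponentially. Integration by parts therefore gives the standard identities
$$\langle F\,\mathcal Sv\rangle=\langle v^T\nabla F\rangle,\qquad\langle(\mathcal Sv)^2\rangle=\langle v^T\nabla^2U\,v+\operatorname{tr}\{(\nabla v)^2\}\rangle.\tag{S1}$$
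In particular, $Pm=\langle\psi'(\epsilon)\rangle$, and hence
$$\nabla U=V^{-1}\xi+R,\qquad\langle\xi F\rangle=V\langle\nabla F-RF\rangle.\tag{S2}$$
Also $\langle\nabla U\xi^T\rangle=I$ and $\langle\nabla U\nabla U^T\rangle=V^{-1}$, so $V\preceq\Sigma$ by Cauchy–Schwarz. We use three known properties.

**Property S1** (Brascamp and Lieb, 1976). $\operatorname{var}_yF\le\langle\nabla F^T\Gamma\nabla F\rangle$. In particular, $\Sigma\preceq\Omega$.

**Property S2** (Menz, 2014, Theorem 2.3, with single-site constants $P_{ii}$ and interactions $|P_{ij}|$).
$$|\operatorname{cov}_y(F,H)|\le\sum_{i,j}|\Omega_{ij}|\langle(\partial_iF)^2\rangle^{1/2}\langle(\partial_jH)^2\rangle^{1/2}.$$

**Property S3** (Borell, 1974; Latała, 1999; Bobkov, 1999). A real log-concave variable $Z$ satisfies $\|Z\|_p\le C_p\|Z\|_2$ and $\Pr(|Z|<c\|Z\|_2)\le1/4$, with universal constants. Its law satisfies a Poincaré inequality.

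Property S3 applies to $\epsilon_t$ and, given $y$, to any affine function of $x$.

*Proof of Theorem 1.* Let $s$ be the derivative of $\log p(x|\theta)$ along $e$, so that
$$s=\dot\mu\mathbf 1^TPx-\tfrac12x^T\dot Px+\text{const}.$$
For any affine scheme, the derivative $v=\dot x$ at fixed $\alpha$ is affine in $x$. The derivative of $\log|\det(\partial x/\partial\alpha)|$ is $\operatorname{div}v$. Thus
$$e^TI_{\rm mis}e=\operatorname{var}_y(s-\mathcal Sv).\tag{S3}$$
Differentiating (3) and using $P+K=2V^{-1}$ gives the stated $v$. Since $(x+m)^T\dot P\xi=x^T\dot Px-m^T\dot Pm$, the difference $s-v^TV^{-1}\xi$ depends only on $y$. The result follows from (S2). ∎

## S2. Moment bounds

For $\sigma\le1$, put
$$\kappa=1-|\phi|+\sigma,\qquad\delta=\sigma^2/\kappa,\qquad h=\delta/\kappa.$$
For $\sigma>1$, put $\kappa=\delta=h=1$. In both cases $\delta,h\le1$ and $\kappa\le2$.

Constants, including those implied by $\lesssim$, do not depend on $\theta$ or $n$ unless stated otherwise. We use two conventions.

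- $Z=O(b)$ means that $\|Z\|_p\le C_pb$ for each finite $p$ and all $n\ge n_0(\theta,p)$. For a vector or matrix, this is required uniformly over its elements.
- A matrix has *size* $b$ if, in the same sense, the row and column sums of the $L^p$ norms of its elements are at most $C_pb$.

By Hölder's inequality, orders and sizes multiply, and a matrix of size $b$ maps $O(b')$ to $O(bb')$. Conditional expectations preserve orders. Each proof uses only finitely many $p$.

**Lemma S1.** *Let $Y$ be diagonal, with independent nonnegative elements from a fixed law that is not concentrated at zero. Let $G=(P+Y)^{-1}$. Then $\|G_{jt}/G_{tt}\|_p\le C_pe^{-c_p\kappa|j-t|}$. If $\sigma\le1$, then $G_{tt}=O(\delta)$.*

*Proof.* The case $\phi=0$ is immediate. Conjugating by $\operatorname{diag}\{(-1)^t\}$, we may assume $\phi>0$. Then $\sigma^2(P+Y)$ is $\phi$ times the path Laplacian plus a diagonal matrix with elements $q_i\ge(1-\phi)^2+\sigma^2Y_{ii}$. The column $g_j=G_{jt}$ is nonnegative, and summing its defining equations gives
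$$\sum_iq_ig_i=\sigma^2,\qquad\phi(g_j-g_{j+1})=\sum_{i>j}q_ig_i\quad(t\le j<n).\tag{S4}$$
In particular, $g_j$ decreases for $j\ge t$.

Let $\ell=\lceil1/\kappa\rceil$, $t_k=t+2k\ell$ and $Z_k=\ell\sum_{t_k-\ell<i\le t_k}q_i$, for $k\ge1$ with $t_k\le n$. The $Z_k$ are independent. Each $q_i$ exceeds a fixed multiple of $\kappa^2$ with probability bounded below, so $\Pr(Z_k\ge c)\ge c$ for some $c>0$. Summing (S4) over $t_{k-1}\le j<t_{k-1}+\ell$ gives $g_{t_{k-1}}\ge(1+Z_k)g_{t_k}$. Hence
$$g_j/g_t\le\prod_{k:\,t_k\le j}(1+Z_k)^{-1}.$$
This proves the first claim for $j\ge t$, and the case $j<t$ is symmetric.

Now let $\sigma\le1$. We always have $g_t\le\sigma^2/(1-\phi^2)$, which suffices if $\phi\le1/2$. Otherwise, assume by symmetry that $t\le(n+1)/2$, and let $k$ be the first index with $Z_k\ge c$. By (S4), $g_{t_k}\le\sigma^2\ell/c$ and $g_t-g_{t_k}\le4k\ell\sigma^2$. Thus $g_t\lesssim k\delta$, where $k$ has geometric tails. The probability that no such $k$ exists tends to zero with $n$, and on that event we use the deterministic bound. ∎

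Let $R_t'=\partial R_t/\partial x_t=W_{tt}-D_{tt}$ and $\tau_t=-\langle\psi'''(\epsilon_t)\rangle$.

**Lemma S2.** *The matrix $V$ is $O(\delta)$ and has size $h$. If $\sigma\le1$, the same holds for $\Gamma$. Moreover, $\xi=O(\delta^{1/2})$, $\tau_t=-\psi'''(\epsilon_t)+O(\delta^{1/2})=O(1)$, and*
$$R_t'=\tau_t\xi_t+O(\delta),\qquad R_t=\tfrac12\tau_t(\xi_t^2-V_{tt})+O(\delta^{3/2}).\tag{S5}$$

*Proof.* The noise has exponential tails, and $\psi(\epsilon_t)$ has all moments. Integrating $\psi''\le C(1+|\psi'|)$ shows that $|\psi'|\lesssim1+\psi-\min\psi$. So $\psi^{(j)}(\epsilon_t)=O(1)$ for $1\le j\le4$. Under the joint law, the diagonal elements of $W$ are independent and identically distributed, and Lemma S1 gives the claim for $\Gamma$.

Let $G=(P+I)^{-1}$ and $\tilde\epsilon=\epsilon-E\epsilon$. The vector $z=GPx-G\tilde\epsilon$ differs from $x$ by a function of $y$, so $\xi=z-\langle z\rangle$. As $GPG+G^2=G$, the Marcinkiewicz–Zygmund inequality gives $z_t=O(G_{tt}^{1/2})=O(\delta^{1/2})$. Hence $\xi=O(\delta^{1/2})$ and $V_{tt}\le\Sigma_{tt}=O(\delta)$.

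For any nonnegative diagonal $Y$, the Neumann series expresses $|(P+Y)^{-1}_{jt}|/(P+Y)^{-1}_{tt}$ as a sum over paths from $j$ stopped on reaching $t$. Each term is a product of factors $|\phi|/(\Lambda_{ii}+\sigma^2Y_{ii})$, and is therefore convex in $Y$. Since $D=\langle W\rangle$, Jensen's inequality gives
$$|V_{jt}|/V_{tt}\le\langle|\Gamma_{jt}|/\Gamma_{tt}\rangle.$$
The claim for $V$ now follows from Lemma S1.

Let $x^*$ be an independent draw from the posterior. Then $y-x^*$ has the law of $\epsilon$, a fact known as the Nishimori identity. By (A) and the monotonicity of $\psi'$, the first three derivatives of $g(u)=-\psi'(y_t-u)$ are $O(1)$ uniformly between $x_t$ and $x_t^*$. Averaging $g''(x_t)-g''(x_t^*)$ over $x^*$ gives $g''(x_t)=\tau_t+O(\delta^{1/2})$. Taylor expansion now yields
$$g'(x_t^*)=g'(x_t)+\tau_t(x_t^*-x_t)+O(\delta),$$
$$g(x_t^*)=g(x_t)+g'(x_t)(x_t^*-x_t)+\tfrac12\tau_t(x_t^*-x_t)^2+O(\delta^{3/2}).$$
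Averaging over $x^*$ gives (S5) with $\Sigma_{tt}$ in place of $V_{tt}$. In particular, $R=O(\delta)$. Finally, (S2) gives $\Sigma_{tt}-V_{tt}=-\langle(VR)_t\xi_t\rangle=O(\delta^{3/2})$. ∎

Combining Lemma S2 with Property S1, we have for $\sigma\le1$ that
$$\nabla F=O(b)\quad\Longrightarrow\quad E\operatorname{var}_yF\lesssim nhb^2.\tag{S6}$$

## S3. Observed information matrix

Let $f(\omega)=\sigma^2/|1-\phi e^{i\omega}|^2$, $f_*=\sigma^2/(1-|\phi|)^2$ and $\sigma_x^2=\sigma^2/(1-\phi^2)$. Let $T$ be the tridiagonal Toeplitz matrix with symbol $1+\cos\omega$ if $\phi\ge0$, and $1-\cos\omega$ otherwise. Apart from its first and last diagonal elements, $\dot P$ can be written uniquely as $\beta_1P+\beta_2T$. The map $e\mapsto(\dot\mu,\beta_1,\beta_2)$ is a linear bijection. Define the positive definite form
$$\mathcal N(e)=\frac{\dot\mu^2}{1+f(0)}+\beta_1^2h\delta+\beta_2^2h^2f_*\sigma_x^2.$$

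**Lemma S3.** *For $n\ge n_0(\theta)$ and all $e$, $E(e^TI_{\rm obs}e)\gtrsim n\mathcal N(e)$.*

*Proof.* Let $S=\Omega+I$ and $\tilde y=x+\tilde\epsilon$. Apply the Cramér–Rao inequality to the statistics $\mathbf 1^TS^{-1}\tilde y$ and $\tilde y^TS^{-1}\dot\Omega S^{-1}\tilde y$. The derivatives of their means are $\dot\mu\mathbf 1^TS^{-1}\mathbf 1$ and $\operatorname{tr}\{(S^{-1}\dot\Omega)^2\}$.

We can write $\tilde y=Lz$, where $LL^T=S$ and $z$ has $2n$ independent centered elements with bounded fourth moments. So the variances of the statistics are at most constant multiples of $\mathbf 1^TS^{-1}\mathbf 1$ and $\operatorname{tr}\{(S^{-1}\dot\Omega)^2\}$. Hence
$$E(e^TI_{\rm obs}e)\gtrsim\dot\mu^2\mathbf 1^TS^{-1}\mathbf 1+\operatorname{tr}\{(S^{-1}\dot\Omega)^2\}.$$
By the standard limits for Toeplitz matrices with smooth symbols, the right side divided by $n$ converges to
$$\frac{\dot\mu^2}{1+f(0)}+\frac1\pi\int_0^\pi\Big(\frac f{1+f}\Big)^2(\beta_1+\beta_2k)^2\,d\omega,$$
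where $k$ is $f$ times the symbol of $T$. These are quadratic forms in $e$, so the convergence is uniform on $|e|=1$.

To bound the integral, we may assume $\phi\ge0$ by reflecting $\omega$. Then $k$ is decreasing. Take $u\in[1-\phi,2]$. On $[u/4,u/2]$,
$$-(\log k)'=\tan(\omega/2)+\frac{2\phi\sin\omega}{|1-\phi e^{i\omega}|^2}\gtrsim\frac1u,$$
using the first term if $\phi\le1/2$ and the second otherwise. Thus $k(\omega+u/2)\le(1-c)k(\omega)$ for $0\le\omega\le u/4$, which implies
$$\{\beta_1+\beta_2k(\omega)\}^2+\{\beta_1+\beta_2k(\omega+u/2)\}^2\gtrsim\beta_1^2+\beta_2^2k(\omega)^2.$$
As $f,k\gtrsim\sigma^2/u^2$ on $[0,3u/4]$, the integral is at least a constant times
$$u\min(1,\sigma^2/u^2)^2(\beta_1^2+\beta_2^2\sigma^4/u^4).$$
The choices $u=\kappa$ and $u=1-\phi$ give the second and third terms of $\mathcal N$. ∎

**Lemma S4.** *The Fisher information $\mathcal I=E(I_{\rm obs})_{\nu\nu}$ satisfies $\mathcal I\le n/2$, and $\mathcal I\lesssim nh\delta$ for $n\ge n_0(\theta)$.*

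*Proof.* The information about $\nu$ in $x$ is $n/2$, so it remains to treat $\sigma\le1$. As a function of $y$, $m$ has Jacobian $I-\Sigma P$ and $-\log p(y|\theta)$ has gradient $Pm$. The score for $\nu$ is
$$\tfrac12\{\langle x^TPx\rangle-n\}=\tfrac12(m^TPm-\operatorname{div}_ym).$$
The first two derivatives of $m$ are bounded, by Properties S1 and S3. We may thus apply the second identity in (S1) to the marginal law of $y$, which gives
$$4\mathcal I=E(z^TNz+\operatorname{tr}N^2),\qquad z=P^{1/2}m,\quad N=I-P^{1/2}\Sigma P^{1/2}.$$

Since $V\preceq\Sigma\preceq\Omega$, we have $0\preceq N\preceq X(I+X)^{-1}$, where $X=\Omega^{1/2}D\Omega^{1/2}$. The score has mean zero, so $E|z|^2=E\operatorname{tr}N\le E\operatorname{tr}(DV)\lesssim n\delta$. Using $N\preceq I$ gives $\mathcal I\lesssim n\delta$. This suffices if $\sigma\ge1-|\phi|$, as then $h\ge1/4$.

Otherwise we use $N\preceq X$. As $m=\langle\Omega\psi'(\epsilon)\rangle$ and $E\psi'(\epsilon_t)=0$, we have $m_t=O\{(\Omega^2)_{tt}^{1/2}\}$. Hence
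$$4\mathcal I\le E(m^TDm+\operatorname{tr}X^2)\lesssim\operatorname{tr}\Omega^2\le nf_*\sigma_x^2\le8nh\delta.\qquad∎$$

## S4. Upper bound on the rate

*Proof of Theorem 2.* Apart from its end elements, $P\mathbf 1=\mathbf 1/f(0)$. Changing the end elements of $P\mathbf 1$, or the end diagonal elements of $\dot P$, changes $v^TR$ by multiples of $(VR)_j$ and $(VR)_j(x_j+m_j)$ for $j=1,n$. For fixed $\theta$, these are bounded in $L^2$ as $n$ grows, so they are negligible against $n\mathcal N(e)$.

By Theorem 1, Lemma S3 and linearity, it is enough to consider the three fields
$$v^{(0)}=VP\mathbf 1\ \text{ or }\ V\mathbf 1/f(0),\qquad v^{(1)}=\tfrac12VP(x+m),\qquad v^{(2)}=\tfrac12VT(x+m).$$
For each, we show that $E\operatorname{var}_y(v^TR)$ is at most a constant times $n\Delta$ times the corresponding coefficient in $\mathcal N$. Write $A=\nabla v$.

**Case $\sigma\le1$.** Suppose $v=O(b)$ and $A$ has size $b\delta^{-1/2}$. Then $\partial_t(v^TR)=(A^TR)_t+v_tR_t'=O(b\delta^{1/2})$, and (S6) gives
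$$E\operatorname{var}_y(v^TR)\lesssim n\Delta\,hb^2.$$

For $v^{(0)}$, we have $A=0$. We use $VP\mathbf 1=\mathbf 1-VD\mathbf 1=O(1)$ if $f(0)\le1$, and $V\mathbf 1/f(0)=O\{1/f(0)\}$ otherwise. In both cases $hb^2\lesssim1/\{1+f(0)\}$.

For $v^{(1)}=VPx-VP\xi/2$, the matrix $VP=I-VD$ has size 1. Since $x$ is independent of $\epsilon$, the variable $(\Gamma Px)_t$ is, given $\epsilon$, centered normal with variance $(\Gamma P\Gamma)_{tt}\le\Gamma_{tt}$. Therefore
$$VPx=\{I+V(W-D)\}\Gamma Px=O(\delta^{1/2}).$$
We can take $b=\delta^{1/2}$, so that $hb^2=h\delta$.

For $v^{(2)}$, $A$ has size $h$ and $x,m=O(\sigma_x)$. As $\delta\le2\sigma_x^2$, we can take $b=h\sigma_x$. Then $hb^2\le h^2f_*\sigma_x^2$ because $h\le f_*$.

**Case $\sigma>1$.** Write each field as $v=Vu$, using the second form of $v^{(0)}$. Then $u=O(b)$, $v=O(b)$ and $A$ has size $b$, with $b=1/f(0)$, $1/\sigma$ and $\sigma_x$ respectively. By (S2),
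$$v^TR=\mathcal Sv+\operatorname{tr}A-u^T\xi,$$
and (S1) gives $E(\mathcal Sv)^2\lesssim nb^2$.

Up to a function of $y$, the term $-u^T\xi$ equals $\mathbf 1^T\tilde\epsilon/f(0)$ for $v^{(0)}$. For the other two fields it equals $\tilde\epsilon^TBx+\tilde\epsilon^TB\tilde\epsilon/2$, with $B=P$ or $T$. Each of these has unconditional variance at most a constant times $nb^2$. Hence $E\operatorname{var}_y(v^TR)\lesssim nb^2$. Since $f(0)\ge\sigma^2/4$ and $f_*\ge\sigma^2$, each $b^2$ is at most a constant times $\sigma^{-2}$ times the corresponding coefficient in $\mathcal N$.

In both cases $\rho_n\le C_\psi\Delta$. ∎

## S5. Lower bound for affine schemes

Take $e$ in the direction of $\nu$, so that $s=(x^TPx-n)/2$. By (S3), we need a lower bound on $E\operatorname{var}_y(s-\mathcal Su)$, where $u$ is an arbitrary affine field whose coefficients depend on $y$.

*Proof of Theorem 3(i).* Constants in this proof may depend on $\sigma_0$. Let $1<t<n$. Given $y$ and the other states, $\epsilon_t$ has density proportional to $\exp\{-\psi(z)-dz^2/2+\zeta_tz\}$, where
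$$d=(1+\phi^2)/\sigma^2,\qquad\zeta_t=(Px)_t+d\epsilon_t=O(1/\sigma).$$
Note that $\zeta_t$ depends only on $y_t$ and $x_{t\pm1}$. Write $E_t$ for this conditional expectation. Let $\lambda_t$ be the least eigenvalue of the conditional covariance matrix of $(z,z^2,\psi'(z),z\psi'(z))$, divided by $1+E_tz^2$.

If a nonzero affine function times $\psi'$ is a polynomial of degree at most two, then $\psi'$, being continuous and monotone, is affine. As the noise is not Gaussian, it follows that $\lambda_t>0$. As a function of $(d,\zeta)$, it is positive and continuous where $d>0$ and at $(0,0)$. With high probability, $(d,\zeta_t)$ is near $(0,0)$ when $\sigma$ is large, and in a compact subset of $\{d>0\}$ otherwise. Hence $1/\lambda_t$ is tight, uniformly over $\sigma\ge\sigma_0$ and $\phi$.

**Step 1: small missing information forces a small field.** The function $H=s-\mathcal Su$ is a quadratic polynomial in $x$ plus $\sum_tu_t\psi'(\epsilon_t)$. Condition on $y$ and the odd states, so that the even states are independent. For even $t$, let $\Pi_t$ project, in the variable $x_t$, onto the orthogonal complement of the polynomials of degree at most two. Then $\Pi_tH=\Pi_t\{u_t\psi'(\epsilon_t)\}$.

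This function is affine in every other even state, so $\Pi_j\Pi_tH=0$ for $j\neq t$. The $\Pi_tH$ are therefore orthogonal. Writing $u_t=c_0+c_1\epsilon_t$ with the other states fixed, the definition of $\lambda_t$ gives $E_t(\Pi_tH)^2\ge\lambda_tE_tu_t^2$. Bessel's inequality, applied for both parities, yields
$$2\operatorname{var}_yH\ge\sum_{1<t<n}\langle\lambda_tu_t^2\rangle.$$

Call $t$ *good* if $\Pr(\lambda_t\ge\lambda_0\mid y)\ge1/2$. By tightness, a small constant $\lambda_0$ makes the probability that $t$ is good as close to one as we wish. The small-ball bound in Property S3 gives
$$\sum_{t\text{ good}}\langle u_t^2\rangle\lesssim\lambda_0^{-1}\operatorname{var}_yH.\tag{S7}$$

**Step 2: a small field cannot cancel the score.** Let $s_t=s-E_ts$. This is $d\epsilon_t^2/2-\zeta_t\epsilon_t$ minus its conditional mean, so $s_t=O(1/\sigma)$. Since $(Px)_t\sim N(0,d)$ is independent of $\epsilon_t$, we have $\Pr(\zeta_t^2\ge d/4)\ge1/2$. By tightness,
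$$Es_t^2\ge E(\lambda_t\zeta_t^2)\gtrsim\sigma^{-2}.$$
The only nonzero derivatives of $s_t$ are
$$\partial_ts_t=(Px)_t,\qquad\partial_{t\pm1}s_t=\frac\phi{\sigma^2}\{\epsilon_t-E_t\epsilon_t+E_t(s_t\epsilon_t)\},$$
and these are $O(1/\sigma)$.

Let $\chi_t$ indicate that $t-1$, $t$ and $t+1$ are all good. Since $Es_t^4\lesssim\sigma^{-4}$, we can fix $\lambda_0$ so that $E(\chi_ts_t^2)\gtrsim\sigma^{-2}$. Put $\Phi=\sum\chi_ts_t$, with the sum over even $t\in[3,n-2]$. By conditional independence,
$$\operatorname{cov}_y(\Phi,s)=\operatorname{var}_y\Phi=\sum\chi_t\langle s_t^2\rangle.$$
The gradient of $\Phi$ is supported on the good sites. Using (S1), (S7) and Cauchy–Schwarz,
$$\frac n{\sigma^2}\lesssim E\operatorname{cov}_y(\Phi,H)+E(u^T\nabla\Phi)\lesssim\Big(\frac n{\sigma^2}\,E\operatorname{var}_yH\Big)^{1/2}.$$
Thus $E\operatorname{var}_yH\gtrsim n/\sigma^2$. As $\mathcal I\le n/2$ and $\sigma^{-2}\ge\Delta$, the result follows. ∎

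*Proof of Theorem 3(ii).* By part (i), we may assume that $\sigma$, and hence $\delta\le\sigma$, is below a small constant depending on $\psi$.

**Step 1: a test function orthogonal to all affine schemes.** Let
$$\Phi=U-\tfrac12\xi^T\Sigma^{-1}\xi.$$
Up to sign and a constant, this is the log ratio of the posterior to its moment-matched Gaussian. The mean of that log ratio is the affine-invariant index familiar from projection pursuit (Huber, 1985).

Given $y$, each element of $\nabla\Phi=\nabla U-\Sigma^{-1}\xi$ is orthogonal to all affine functions of $x$. By (S1), $\operatorname{cov}_y(\Phi,\mathcal Su)=0$ for every affine $u$. Let $v=v^{(1)}$ and $F=v^TR$. Then $\operatorname{cov}_y(\Phi,s-\mathcal Su)=-\operatorname{cov}_y(\Phi,F)$, so
$$E\operatorname{var}_y(s-\mathcal Su)\ge\frac{\{E\operatorname{cov}_y(\Phi,F)\}^2}{E\operatorname{var}_y\Phi}.\tag{S8}$$

By (S2), $\partial_t\Phi$ is $R_t$ minus its projection on the affine functions. This projection has conditional second moment at most $\langle R_t^2\rangle$, so it is $O(\delta)$ by Property S3. Hence $\nabla\Phi=O(\delta)$, and (S6) gives $E\operatorname{var}_y\Phi\lesssim nh\delta^2$. We will prove that
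$$E\operatorname{cov}_y(\Phi,F)\gtrsim nh\delta^2.\tag{S9}$$
Then (S8) and Lemma S4 give $\rho_n\gtrsim\delta=\Delta$, as required.

**Step 2: the leading term.** From Section S4, $v=O(\delta^{1/2})$ and $A=VP/2$ has size 1. Let $M=AV$, which is symmetric and $O(\delta)$. Define a quadratic field by
$$w=\tfrac12Vz,\qquad z_t=\tau_t(v_t\xi_t+M_{tt}).$$
Then $w=O(h\delta)$, $\nabla w$ has size $h\delta^{1/2}$, and $\operatorname{div}w=\frac12\sum_t\tau_t(M_{tt}\xi_t+V_{tt}v_t)$. By (S2),
$$F-\mathcal Sw=\sum_tv_t\{R_t-\tfrac12\tau_t(\xi_t^2-V_{tt})\}-w^TR.$$
By (S5), the gradient of this expression is $O(\delta^{3/2})$. So (S6), Cauchy–Schwarz and (S1) give
$$E\operatorname{cov}_y(\Phi,F)=E(w^T\nabla\Phi)+O(nh\delta^{5/2}).$$

Since $\nabla\Phi$ is orthogonal to affine functions,
$$\langle w^T\nabla\Phi\rangle=\tfrac12\sum_{j,t}V_{jt}\tau_t\langle\xi_t\,(A\xi)_t\,\partial_j\Phi\rangle.$$
Both $(A\xi)_t$ and $\partial_j\Phi$ are centered, and $\partial_j\Phi-R_j$ is affine. Two applications of (S2) therefore give
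$$\langle\xi_t(A\xi)_t\partial_j\Phi\rangle=V_{tj}\langle R_j'(A\xi)_t\rangle+O(\delta^{5/2}),\qquad\langle R_j'(A\xi)_t\rangle=M_{tj}\tau_j+O(\delta^{3/2}).$$
As $V$ has size $h$, we conclude that
$$E\operatorname{cov}_y(\Phi,F)=\tfrac12E\sum_{j,t}V_{jt}^2M_{jt}\tau_j\tau_t+O(nh\delta^{5/2}).\tag{S10}$$

**Step 3: replacing $V$ by a constant matrix.** Let $\bar V=(P+JI)^{-1}$ and $Y=W-JI$. By Lemma S1, $\bar V$ is $O(\delta)$ and has size $h$. The resolvent identity gives
$$V-\Gamma=V(W-D)\Gamma,\qquad\Gamma-\bar V=-(I-\Gamma Y)\bar VY\bar V.$$
The diagonal elements of $Y$ are independent and centered, and $\sum_i\bar V_{ji}^2\bar V_{it}^2\lesssim h\delta^3$. Thus $\bar VY\bar V=O(\delta^{3/2})$, and so $V-\bar V=O(\delta^{3/2})$. Since $PV$ and $\bar VP$ have size 1, we also have $M-\bar VP\bar V/2=O(\delta^{3/2})$.

In (S10), replace $V$ by $\bar V$, $M$ by $\bar VP\bar V/2$ and $\tau_t$ by $-\psi'''(\epsilon_t)$, one factor at a time. Each error is $V_{jt}$ or $\bar V_{jt}$ multiplied by $O(\delta^{5/2})$, so the total error is $O(nh\delta^{5/2})$. The variance of $\psi'''(\epsilon_t)$ makes a nonnegative contribution to the diagonal terms. Therefore
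$$E\operatorname{cov}_y(\Phi,F)\ge\tfrac14\{E\psi'''(\epsilon_1)\}^2\sum_{j,t}\bar V_{jt}^2(\bar VP\bar V)_{jt}-Cnh\delta^{5/2}.$$

The elements of $\bar V$ decay exponentially. Away from the ends, they converge to the Fourier coefficients of $g=f/(1+Jf)$. Hence the last sum divided by $n$ converges to
$$\frac1{4\pi^2}\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}g(\omega)\,g(\omega')\,\frac{g(\omega+\omega')^2}{f(\omega+\omega')}\,d\omega\,d\omega'.$$
The integrand is positive. As $\phi\ge0$, both $f$ and $g$ are comparable to $h$ on $[\kappa/4,\kappa]$. The square $[\kappa/4,\kappa/2]^2$ thus contributes at least a constant times $\kappa^2h^3=h\delta^2$. So $E\operatorname{cov}_y(\Phi,F)\ge nh\delta^2(c-C\delta^{1/2})$, which proves (S9) for small $\delta$. ∎

## S6. Convergence of the information matrices

In this section, constants may depend on $\theta_0$. We regard $I_{\rm mis}$ as a function of $\vartheta=(\theta,\theta')$, where $\theta'$ determines the working parameters.

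**Lemma S5.** *Let the data be generated at $\theta_0$, and let $\mathcal B_n$ be balls shrinking to $\theta_0$. For $I_\bullet=I_{\rm obs}$ and $I_\bullet=I_{\rm mis}$,*
$$\sup_{\vartheta\in\mathcal B_n^2}\|I_\bullet(\vartheta)-EI_\bullet(\theta_0,\theta_0)\|=o_p(n).$$

*Proof.* Fix a closed ball $\mathcal B$ around $\theta_0$ in the parameter space. Draw $y$ at $\theta_0$, and then $x$ from the posterior at $\theta$. Call an array $Z_t(x,y,\vartheta)$ *local* if, for each $p$, uniformly in $n$, $t$, $j$ and $\vartheta\in\mathcal B^2$,
$$\|Z_t\|_p+\|\nabla_\vartheta Z_t\|_p\le C_p,\qquad\|\partial_{x_j}Z_t\|_p+\|\partial_{y_j}Z_t\|_p\le C_pe^{-c|j-t|}.$$

By Property S2, the elements of $\nabla_y\langle x\rangle=I-\Sigma P$ decay exponentially, uniformly in $y$. The posterior mean averages to $\mu\mathbf 1$ over data generated at $\theta$. Comparing $y$ with such data gives
$$|\langle x_t\rangle|\le C\sum_je^{-c|j-t|}(1+|y_j|).$$
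With Properties S1 and S3, this bounds all moments of $x_t$. Next, writing $\psi'=\psi'(\epsilon_t)$, (S1) gives
$$\langle\psi'^{\,2k}\rangle=\langle\psi'^{\,2k-1}\{P(x-\mu\mathbf 1)\}_t\rangle+(2k-1)\langle\psi'^{\,2k-2}\psi''\rangle.$$
By (A) and Hölder's inequality, this bounds all moments of $\psi'(\epsilon_t)$. Thus $x_t$, $\psi'(\epsilon_t)$ and $\psi''(\epsilon_t)$ are local.

Sums, products and fixed shifts of local arrays are local. Posterior means of local arrays are local too, by Property S2 and the identities
$$\partial_{y_j}\langle Z\rangle=\langle\partial_{y_j}Z\rangle-\operatorname{cov}_y\{Z,\psi'(\epsilon_j)\},\qquad\nabla_\theta\langle Z\rangle=\langle\nabla_\theta Z\rangle+\operatorname{cov}_y\{Z,\nabla_\theta\log p(x|\theta)\}.$$
The matrix $B=P_\theta+K$ is uniformly strictly diagonally dominant, so $|(B^{-1})_{jt}|\le Ce^{-c|j-t|}$. Since $\partial B^{-1}=-B^{-1}(\partial B)B^{-1}$, multiplication by $B^{-1}$ also preserves locality.

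By (S3) and Louis's identity, each element of $I_\bullet$ is therefore a combination of sums $\sum_t\langle Z_t\rangle$ and $\sum_{j,t}G_{jt}$. Here $G_{jt}=\operatorname{cov}_y(Z_j,Z'_t)$, and $Z$ and $Z'$ are local. Property S2 and the identities above give $\|G_{jt}\|_p\le C_pe^{-c|j-t|}$ and $\|\nabla_\vartheta G_{jt}\|_p\le C_p$. The Gagliardo–Nirenberg inequality on $\mathcal B^2$, with $p>6$, then gives
$$E\sup_\vartheta|G_{jt}|\le Ce^{-c'|j-t|}.$$

It thus suffices to treat a fixed lag $j-t$, that is, an average $n^{-1}\sum_tZ_t(y,\vartheta)$ of a local array. Its $y$-gradient has expected squared norm at most $C/n$. By Property S3 and tensorization, $y$ satisfies a Poincaré inequality with a constant independent of $n$. So the average has variance at most $C/n$. By Morrey's inequality, it is also Hölder continuous in $\vartheta$, with a constant that is bounded in probability. ∎

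*Proof of Theorem 4.* By Lemma S3, $EI_{\rm obs}(\theta_0)/n$ is bounded below by a positive definite matrix. Both expected information matrices are at most of order $n$, and the score at $\theta_0$ is $O_p(n^{1/2})$. Lemma S5 and a Taylor expansion give a local maximizer within $O_p(n^{-1/2})$ of $\theta_0$. Applying Lemma S5 at $\theta=\theta'=\hat\theta_n$ proves the claim for any consistent sequence. ∎

*Proof of Corollary 2.* The parameter is determined by the mean, variance and lag-one autocovariance of the ergodic process $(y_t)$. By Doob's theorem (van der Vaart, 1998, Section 10.4), the posterior is consistent at almost every $\theta_0$. Consistency, Lemma S5 and a Taylor expansion show that the posterior law of $I_{\rm obs}(\hat\theta_n)^{1/2}(\theta-\hat\theta_n)$ tends to $N(0,I_3)$ in total variation, in probability.

The Fisher information of the family $p(\alpha|y,\theta)$ is $I_{\rm mis}$. So the total variation distance between its members at $\theta$ and $\theta+e$ is at most
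$$\tfrac12\int_0^1\{e^TI_{\rm mis}(\theta+ue,\hat\theta_n)e\}^{1/2}\,du.$$
When both points are within $O(n^{-1/2})$ of $\hat\theta_n$, Theorem 2 and Lemma S5 bound this by $\frac12\{C_\psi\Delta(\theta_0)\,e^TI_{\rm obs}(\hat\theta_n)e\}^{1/2}+o_p(1)$. Drawing the next parameter given $\alpha$ cannot increase the distance. We now average $\theta+e$ over the posterior, which the sampler leaves invariant. The result follows because $E|Z-z|\le(3+d^2)^{1/2}$ for $Z\sim N(0,I_3)$ and $|z|\le d$. ∎
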